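\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Local representations in higher rank]
{Local representations\\ of quantum higher Teichm\"uller spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the local representations of the quantum higher Teichm\"uller space of a punctured surface, for every simple group and every root of unity. Up to an explicit finite choice, they correspond to framed local systems for a cover of the group or of its Langlands dual. The local system needs to have coordinates in one triangulation only, and the representation is defined on exactly those triangulations where it has coordinates. This extends a theorem of Bai, Bonahon and Liu, and strengthens it already for $\PGL_2$.
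\end{abstract}

\maketitle

An ideal triangulation of a punctured surface $S$ provides coordinates for the homomorphisms from $\pi_1(S)$ to $\PGL_2(\C)$. Fock and Goncharov \cite{FG1}, and then Goncharov and Shen \cite{GS}, constructed similar coordinates for every adjoint simple group $G$. In higher rank these also depend on a combinatorial marking of each face. The coordinates and their transition maps have a non-commutative deformation, with a parameter $q$. This is the quantum Teichm\"uller space $\T_S^q$ of type $G$, which for $\PGL_2$ goes back to Chekhov and Fock \cite{CF} and to Kashaev \cite{Kas}.

Bai, Bonahon and Liu \cite{BBL} introduced the \emph{local representations} of $\T_S^q$, which are assembled from one irreducible representation for each face. They classified them, for $G=\PGL_2$ and $q$ a primitive $N$--th root of $(-1)^{N+1}$, by a homomorphism $\pi_1(S)\to \PGL_2(\C)$, a fixed point at each puncture, and an $N$--th root. The homomorphism is required to have coordinates in \emph{every} ideal triangulation, which in general amounts to infinitely many inequalities.

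We remove the restrictions on the group, on the root of unity, and on the homomorphism. For the last of these we let a representation be defined on all the triangulations where it makes sense, as in \cite{Tou}, and we determine what these are. The following statement is proved in \S\ref{sect:Enhanced}. The group $G_q$ and the lattices $P_q\subset \Theta$ that occur in it are given by explicit formulas in \S\ref{subsect:Roots}.

\begin{thm}
\label{thm:Main}
Let $S$ be a closed connected oriented surface with $p\geq1$ points removed, with $\chi(S)<0$. Let $G$ be an adjoint complex simple group and let $q$ be any root of unity. If $G=\PGL_2$, assume that $S$ is not the three-punctured sphere. Then the local representations of $\T_S^q$ are classified, up to isomorphism, by:
\begin{enumerate}
\item a homomorphism $r\colon \pi_1(S)\to G_q$;
\item an equivariant choice, for each peripheral subgroup $\pi$, of a Borel subgroup $\xi_\pi$ containing $r(\pi)$;
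\item an extension $h\colon\Theta\to\C^*$ of the total peripheral load $h_r\colon P_q\to\C^*$.
\end{enumerate}
The pair $(r,\xi)$ is taken up to conjugation, and its only constraint is to realize at least one marked triangulation. The representation is defined on exactly the marked triangulations that $(r,\xi)$ realizes. On each of these, its weights are the coordinates of $(r,\xi)$ and its central load is $h$.
\end{thm}

For $G=\PGL_2$ we have $G_q=G$, the extension $h$ is one $N$--th root, and the classification of \cite{BBL} is the case where all triangulations are realized. For $G=\PGL_d$ and $q$ of odd order $N$, the group $G_q$ is the cover of $G$ of degree $\gcd(d,N)$, and $h$ consists of $\lfloor d/2\rfloor$ roots. When $G$ is not simply laced, $G_q$ may have the Langlands dual root system, as in Lusztig's quantum Frobenius map \cite{Lus}.

Earlier comparisons between triangulations proceed one mutation at a time, and need every intermediate step to be regular. This is the case in \cite{BL, BBL} for $\PGL_2$, and in Wang's work \cite{Wan} on irreducible representations for $\mathrm{SL}_d$, where it is an explicit hypothesis. That method cannot give Theorem~\ref{thm:Main}: in \S\ref{subsect:RankOne} we describe a homomorphism realizing infinitely many triangulations, no two of which differ by a diagonal exchange. Instead, we show in \S\ref{subsect:Regular} that a quantum coordinate change is regular at a point if and only if its classical shadow is. The proof combines the quantum Laurent phenomenon of Berenstein and Zelevinsky \cite{BZ} with the quantum Frobenius map of Fock and Goncharov \cite{FG2}. The behavior of $N$--th powers of quantum cluster variables that it uses was established for odd roots of unity by Nguyen, Trampel and Yakimov \cite{NTY}. Quantum tori at roots of unity are also glued over cluster varieties in \cite{LL, SY}.

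The other ingredient, in \S\S\ref{sect:Triangle}--\ref{sect:Local}, is the determination of the monomials that are scalar in a local representation. At a generic $q$ the center is described in \cite{GS}. At roots of unity, related computations for type $A$ are in \cite{BL, Wan}, and the decomposition of local representations for $\PGL_2$ and odd $N$ is due to Toulisse \cite{Tou}.

Two limitations should be stated. When $G$ has rank at least $2$, we follow the usual convention and exclude self-folded triangles; for $\PGL_2$ all ideal triangulations are allowed. Also, we do not select preferred intertwining operators. For that question in rank one, see \cite{Maz, Ish, GY}.

\section{The triangle algebra}
\label{sect:Triangle}

\subsection{Root data}
\label{subsect:Roots}

Let $\alpha_s$ and $\varpi_s$ be the simple roots and the fundamental weights of $G$, and let $Q\subset P$ be the lattices that they span. Normalize the invariant inner product so that $d_s=(\alpha_s,\alpha_s)/2$ is $1$ for short roots. Write $a^*=-w_0a$, where $w_0$ is the longest element of the Weyl group, and recall that $a+a^*\in Q$ for $a\in P$.

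Fix a root of unity $q$ and a square root of it. Let $q_s=q^{d_s}$ and let $N_s$ be the order of $q_s^2$. The $N_s\alpha_s$ are the simple roots of a root system, similar either to that of $G$ or to its dual. Its root and weight lattices are
$$Q_q=\bigoplus_s \Z N_s\alpha_s,\qquad P_q=\bigoplus_s\Z N_s\varpi_s .$$
Define
\begin{gather*}
E^0=\{a\in P;\ q^{(a,w)}=1\text{ for all }w\in Q\},\qquad E=E^0+Q_q,\\
C=Q\cap E,\qquad \Theta=\{a\in P;\ a-a^*\in E\}.
\end{gather*}
A weight $a$ is in $P_q$ if and only if $2a\in E^0$. It follows that $2P_q\subset E\subset P_q\subset\Theta$ and $Q_q\subset C\subset P_q$. We let $G_q$ be the connected semisimple group with simple roots $N_s\alpha_s$ and character lattice $C$, and $\bar G_q$ its adjoint group.

\subsection{The lattice of a triangle}

A \emph{marking} of an oriented triangle $T$ consists of a vertex, called the apex, and a reduced word $(s_1,\dots,s_\ell)$ for $w_0$. Let $w_j$ be the product of the first $j$ reflections of this word. The $\beta_j=w_{j-1}\alpha_{s_j}$ enumerate the positive roots.

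Let $L_T$ be the lattice of all $k=(\mu_0,\dots,\mu_\ell;\nu)\in Q^{\ell+2}$ such that $\mu_j-\mu_{j-1}=t_j\alpha_{s_j}$ for integers $t_j$. Write $\nu=\sum n_j\beta_j$, with $n_j=0$ unless $\beta_j$ is simple. Define a skew form by
\begin{equation}
\label{eq:Form}
\begin{split}
\omega(k,k')={}&\sum_j\bigl[(\mu_{j-1},\mu'_j)-(\mu_j,\mu'_{j-1})+(\beta_j,\beta_j)(t_jn_j'-t_j'n_j)\bigr]\\
&-\sum_{j<l}(\beta_j,\beta_l)(n_jn_l'-n_ln_j').
\end{split}
\end{equation}
Up to an overall normalization, this is the quiver that \cite{GS} attaches to $T$. The first sum is the amalgamation of the elementary quivers of the letters, and the second gives the half-arrows along the side opposite the apex.

The occurrences of a letter $s$ cut $\{0,\dots,\ell\}$ into \emph{intervals of level $s$}. Such an interval $i$ gives a vector $e_i$, with $\mu_j=\alpha_s$ for $j\in i$ and all other entries zero. There is one more vector of level $s$, with $\nu=\alpha_s$ and all $\mu_j=0$. These vectors $e_i$ form a basis of $L_T$. We write $d_i$, $q_i$, $N_i$ for the numbers attached to the level of $i$.

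Going counterclockwise from the apex, the three sides $\sigma$ of $T$ carry the \emph{side values} $u_\sigma(k)=\mu_0$, $\nu^*$, $\mu_\ell^*$. The index $i$ lies on $\sigma$ if $u_\sigma(e_i)\neq0$, and is \emph{interior} if it lies on no side.

If $i\ne j$ lie on the same side and have levels $s$, $t$, then $\omega(e_i,e_j)=\pm(\alpha_s,\alpha_t)$. In all other cases $\omega(e_i,e_j)$ is divisible by $2d_i$ and by $2d_j$. Indeed, two intervals of different levels receive $\pm(\alpha_s,\alpha_t)$ from each end of their intersection other than $0$ and $\ell$. The remaining non-zero pairings involving an interval are $\pm2d_i$, between indices with the same $d_i$.

For any lattice $L$ with a skew form $\omega$, let $\T^q(L)$ be the algebra with basis $X^k$, $k\in L$, and with product
$$X^kX^l=q^{\omega(k,l)/2}X^{k+l}.$$
We set $X_i=X^{e_i}$. The \emph{triangle algebra} is $\T^q(L_T)$. For $\PGL_2$, it has three generators with $X_iX_{i+1}=q^2X_{i+1}X_i$.

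Let $F_T\subset L_T$ be spanned by the $N_ie_i$. With the restriction of $\omega$, it is the lattice of $T$ for the group $\bar G_q$. The divisibility properties above give
\begin{equation}
\label{eq:FPairing}
q^{\omega(l,k)}=\prod_\sigma q^{(u_\sigma(l),u_\sigma(k))}\qquad\text{for }l\in F_T,\ k\in L_T ,
\end{equation}
as one checks on basis vectors, where each factor is $\pm1$.

\subsection{Harmonic vectors}

A vector is \emph{harmonic} if it is $\omega$--orthogonal to all the interior $e_i$.

\begin{lem}
\label{lem:Harmonic}
The harmonic vectors of $L_T$ are linearly parametrized by the triples $a,b,c\in P$ that are congruent modulo $Q$. Write $[a,b,c]$ for the vector, and place these weights at the corners counterclockwise, with $a$ at the apex. The side going from $a$ to $b$ has side value $a+b^*$, and cyclically for the other two. Moreover
\begin{equation}
\label{eq:Flux}
\omega([a,b,c],k')=\sum_\sigma\bigl(v_\sigma,u_\sigma(k')\bigr),
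\end{equation}
where the \emph{flux} $v_\sigma$ of the side from $a$ to $b$ is $b^*-a$, and cyclically.

The vector $[a,0,0]$ has all $\mu_j=a$ and $\nu=0$. The vector $[a,b,c]$ is in $F_T$ if and only if $a,b,c$ are in $P_q$ and are congruent modulo $Q_q$.
\end{lem}

\begin{proof}
Put $m_j=(\mu_{j-1}+\mu_j-n_j\alpha_{s_j},\alpha_{s_j})$ and $\nu_j=\sum_{l\leq j}n_l\beta_l$. Summing by parts in \eqref{eq:Form},
$$
\omega(k,k')=(\mu_0,\mu_0')-(\mu_\ell,\mu_\ell')+\sum_jt_j'm_j+\sum_jn_j'(\beta_j,\,t_j\beta_j-\nu_{j-1}+\nu-\nu_j).
$$
So $k$ is harmonic if and only if $m_j$ depends only on $s_j$, that is, $m_j=2(a,\alpha_{s_j})$ for a unique rational weight $a$.

With $\theta_j=\mu_j-a$, this condition reads $t_j=n_j-\langle\theta_{j-1},\alpha_{s_j}^\vee\rangle$. Equivalently, $w_j\theta_j=w_{j-1}\theta_{j-1}-n_j\beta_j$. Hence $w_j\theta_j=\theta_0-\nu_j$ and
$$t_j=n_j-\langle\theta_0-\nu_{j-1},\beta_j^\vee\rangle .$$
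Define $b^*=\theta_0$ and $c^*=\theta_\ell$. The case $j=\ell$ gives $\nu=b^*+c$, and we obtain the stated side values. The data $\mu_0,\nu\in Q$ and $b$ are arbitrary and determine $k$. All the $t_j$ are integers exactly when $b\in P$. This gives the parametrization.

The formula for $t_j$ shows that the coefficient of $n_j'$ above is $(\beta_j,\nu-2\theta_0)$. Therefore
$$\omega(k,k')=(\mu_0-2a,\mu_0')+(2a-\mu_\ell,\mu_\ell')+(\nu-2\theta_0,\nu'),$$
which is \eqref{eq:Flux}. The description of $[a,0,0]$ is the case $\theta_j=0$. The last assertion is the parametrization for $\bar G_q$.
\end{proof}

\section{The Chekhov-Fock algebra}
\label{sect:CheFock}

Let $\lambda$ be a \emph{marked triangulation}, namely an ideal triangulation with a marking of each face. It may be a triangulation of $S$, or of a square. Let $L_\lambda\subset\bigoplus_TL_T$ consist of the $k=(k_T)$ whose side values $u$, $u'$ on any two glued sides satisfy $u'=u^*$. It carries the sum $\omega$ of the forms \eqref{eq:Form}. It has a basis $(e_i)$, in which matching basis vectors of glued sides are replaced by their sum; such an index is now called interior. The number $\omega(e_i,e_j)$ is divisible by $2d_i$ and $2d_j$ as soon as $i$ or $j$ is interior.

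The \emph{Chekhov-Fock algebra} of $\lambda$ is
$$\T_\lambda^q=\T^q(L_\lambda)\subset\bigotimes_T\T^q(L_T).$$
Let $F=F_\lambda$ be spanned by the $N_ie_i$.

Suppose that $k$ is harmonic on two glued faces, with weights $a,b$ and $a',b'$ at the ends of their common edge. Matching of the side values means that $a+b^*=a'+b'^*$. By \eqref{eq:Flux}, orthogonality to the indices of the edge means that $b^*-a=b'^*-a'$. Together these say that $a=a'$ and $b=b'$. Thus the harmonic vectors of $L_\lambda$ correspond to the assignments of a weight to each vertex of $\lambda$, all congruent modulo $Q$. For the surface $S$ they form the kernel of $\omega$. We write $\kappa(a)$ for the harmonic vector with the weight $a\in P$ at every puncture.

\begin{lem}
\label{lem:Lift}
Let $\lambda$ be a marked triangle, or a marked square whose two apexes are at the same end of the diagonal. If $q^{\omega(k,e_i)}=1$ for all interior $i$, then $k$ is congruent modulo $F_\lambda$ to a harmonic vector.
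\end{lem}

\begin{proof}
The interior indices are the intervals of the word, or of the concatenation of the two words, that contain neither end. Order them by their last element, and let $i^+$ be the interval following $i$ on its level. By \eqref{eq:Form}, $\omega(e_i,e_{i^+})=2d_i$, and $e_{i^+}$ is orthogonal to the interior vectors preceding $e_i$. The hypothesis says that $\omega(k,e_i)\in2d_iN_i\Z$, and it is preserved when we add an element of $F_\lambda$. We can therefore cancel the numbers $\omega(k,e_i)$ in order, by adding multiples of $N_ie_{i^+}$.
\end{proof}

From now on $\lambda$ triangulates $S$, unless otherwise stated. If $G=\PGL_2$ and $i$ is the inner edge of a self-folded triangle with outer edge $l$, we replace the basis vector $e_i$ by $e_i+e_l$. This changes neither $\T_\lambda^q$ nor $F$. Its purpose is explained in \S\ref{subsect:Switch}.

The elements
$$Y_i=-(-q_i)^{N_i}X_i^{N_i}$$
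are central in $\T_\lambda^q$. We regard them as the coordinate functions $x\mapsto x(N_ie_i)$ of the torus $\TT_\lambda=\Hom(F,\C^*)$. A representation \emph{has weights} $x\in\TT_\lambda$ if each $Y_i$ acts by the scalar $Y_i(x)$. The elements $H_a=X^{\kappa(a)}$ are central too, and $H_aH_b=H_{a+b}$. For $\PGL_2$, the element $H_{\varpi}$ is the principal central element of \cite{BBL}.

\section{Local representations of the Chekhov-Fock algebra}
\label{sect:Local}

\subsection{Classification by central characters}

\begin{defi}
Choose an irreducible representation $V_T$ of the triangle algebra of each face. A \emph{local representation} of $\T_\lambda^q$ is a representation isomorphic to a non-zero joint eigenspace of the $Y_i$ in some such $\bigotimes_TV_T$.
\end{defi}

By \eqref{eq:FPairing}, the eigenspace is the whole tensor product when $Q_q\subset E^0$. This holds when $q$ has odd order, and for every $q$ when $G=\PGL_2$. In particular we recover the local representations of \cite{BBL}. In the remaining cases, some $Y_i$ has two opposite eigenvalues, and one must pass to an eigenspace in order to have weights.

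Let $Z_T\subset L_T$ and $Z\subset L_\lambda$ consist of the exponents of the central monomials. Set
$$K^0=L_\lambda\cap\bigoplus_TZ_T,\qquad K=K^0+F\subset Z,$$
and let $\K_\lambda$ be the central subalgebra spanned by the $X^k$ with $k\in K$.

Recall that the irreducible representations of a quantum torus at a root of unity correspond bijectively to the characters of its center, and all have the same dimension \cite[\S7]{DP}. For the triangle algebra this dimension is $[L_T:Z_T]^{1/2}$. Let $n$ be the number of edges of $\lambda$, and put
$$D=[E:E^0]^{-n}\prod_T[L_T:Z_T]^{1/2}.$$

\begin{prop}
\label{prop:Classify}
A representation of $\T_\lambda^q$ is local if and only if it has dimension $D$, each $X^k$ with $k\in K$ is scalar, and each $X^k$ with $k\notin K$ has trace zero. Every character of $\K_\lambda$ is the restriction of exactly one local representation, up to isomorphism.
\end{prop}

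\begin{proof}
In $\bigotimes V_T$, a monomial with exponent in $K^0$ is scalar. Any other monomial is conjugate to a non-trivial multiple of itself, so it has trace zero. Let $\chi$ be a character of $\K_\lambda$ extending these scalars. Then $k\mapsto\chi(X^k)^{-1}X^k$ is a representation of the finite group $K/K^0$, whose trace vanishes away from the identity. It is therefore a multiple of the regular representation. By \eqref{eq:FPairing}, $K/K^0\cong F/(F\cap K^0)\cong(E/E^0)^n$. So the $\chi$--eigenspace has dimension $D$. The projection onto it is a combination of the $X^k$ with $k\in K$, which shows that the other monomials have trace zero on it. These eigenspaces are exactly the joint eigenspaces of the $Y_i$.

Every $\chi$ occurs in this way. Indeed, its restriction to the span of the $X^k$, $k\in K^0$, extends to the center of $\bigotimes\T^q(L_T)$, and this extension determines suitable $V_T$.

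Finally, the quotient of $\T_\lambda^q$ by the ideal generated by $\ker\chi$ is a twisted group algebra of the finite group $L_\lambda/K$. It is semisimple, so its representations are determined by their traces.
\end{proof}

\subsection{The scalar monomials}

By Lemma~\ref{lem:Lift}, if $k\in Z$ then each $k_T$ is the sum of a harmonic vector and of some $l_T\in F_T$.

\begin{lem}
\label{lem:DescribeK}
Suppose that $k\in L_\lambda$ has such a decomposition $k_T=[a,b,c]+l_T$ on each face.
\begin{enumerate}
\item $k\in Z$ if and only if the corner weights at each puncture are congruent modulo $P_q$.
\item $k\in K$ if and only if $k\in Z$ and $a\equiv b\equiv c\equiv a^*\pmod E$ on each face.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Only the indices on the edges need to be tested. Let $a,b$ and $a',b'$ be the weights at the ends of an edge in the two adjacent faces, and let $u$, $u'$ be the side values of $l_T$, $l_{T'}$ there. By \eqref{eq:FPairing} and \eqref{eq:Flux}, $X^k$ commutes with the generators of this edge if and only if
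$$(b^*-a+u)+(a'-b'^*+u'^*)\in E^0 .$$
Since $a+b^*+u=a'+b'^*+u'^*$, this weight equals $2(a'-a)+2u'^*$. It lies in $E^0$ exactly when $a'-a\in P_q$. The same holds for $b'-b$, by symmetry.

(2) The congruences say that the three fluxes are in $E$. By \eqref{eq:FPairing} and \eqref{eq:Flux}, they hold if and only if
$$q^{\omega(k_T,\,\cdot\,)}=\prod_\sigma q^{(z_\sigma,u_\sigma(\cdot))}\quad\text{for some }z_\sigma\in Q_q,$$
that is, if and only if $k_T\in Z_T+F_T$. So they are necessary. Conversely, suppose that they hold and that $k\in Z$. Then $z_\sigma+z_{\sigma'}^*\in E^0$ for any two glued sides $\sigma,\sigma'$. Choose one side $\sigma$ of each edge, and take $l\in F$ with side value $z_\sigma$ on it. Because $2Q_q\subset E^0$, we obtain $k-l\in K^0$.
\end{proof}

The corner weights of $k\in Z$ are well defined modulo $P_q$, by Lemma~\ref{lem:Harmonic}. Let $K^1\subset K$ consist of the vectors for which they all lie in $P_q$.

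\begin{lem}
\label{lem:StructureK}
We have $K=K^1+\kappa(\Theta)$ and $K^1\cap\kappa(\Theta)=\kappa(P_q)\subset F$. Reducing the side values modulo $Q_q$ gives an isomorphism
$$K^1/F\cong H_1(S;C/Q_q).$$
\end{lem}

\begin{proof}
By Lemma~\ref{lem:DescribeK}, $\kappa(\Theta)\subset K$, and all the corner weights of a vector $k\in K$ are congruent modulo $P_q$ to a single $a\in\Theta$. Then $k-\kappa(a)\in K^1$. This proves the first sentence.

Let $k\in K^1$. On each face we can subtract $[c,c,c]\in F_T$, and so assume that $a,b,c\in C$. Modulo $Q_q$ the side values are $a-b$, $b-c$, $c-a$. They add up to zero, and they are opposite on glued sides. So they form a cycle of the dual graph of $\lambda$, with coefficients in $C/Q_q$. By Lemma~\ref{lem:Harmonic} this cycle vanishes if and only if $k\in F$.

Conversely, a cycle is represented on each face by some $[a,b,c]$ with weights in $C$. Adding elements of the $F_T$, we can make the side values match. The resulting vector is in $K^1$ by Lemma~\ref{lem:DescribeK}.
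\end{proof}

In particular, a local representation $\rho$ determines a homomorphism $h\colon\Theta\to\C^*$ by $\rho(H_a)=h(a)\,\mathrm{Id}$. This is its \emph{central load}.

\section{The quantum Teichm\"uller space}
\label{sect:QTS}

\subsection{Coordinate changes}
\label{subsect:Switch}

A \emph{seed} consists of a lattice $L$, a skew form $\omega$, a basis $(e_i)$ and positive integers $d_i$, where some indices are declared interior and $b_{ij}=\omega(e_i,e_j)/2d_j$ is an integer whenever $i$ or $j$ is interior. The \emph{mutation} at an interior index $j$ keeps $L$, $\omega$ and the $d_i$, and replaces the basis by
$$e_j'=-e_j,\qquad e_i'=e_i+\max(0,-b_{ij})\,e_j\quad(i\ne j).$$
It comes with an isomorphism $\Phi$ from the fraction division algebra of the new quantum torus to that of the old one, given by
\begin{equation}
\label{eq:Mutation}
\Phi(X^k)=\psi_b(X_j)X^k,\qquad b=\omega(k,e_j)/2d_j .
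\end{equation}
Here $\psi_0=1$ and $\psi_{b+1}(z)=(1+q_j^{2b+1}z)\psi_b(z)$ for all $b\in\Z$. For the new generators and $b=b_{ij}$, this gives $\Phi(X_j')=X_j^{-1}$ and, for $i\neq j$,
\begin{equation}
\label{eq:MutationGen}
\Phi(X_i')=
\begin{cases}
\prod_{m=1}^{b}(1+q_j^{2m-1}X_j)\,X_i&\text{if }b\geq0,\\
\prod_{m=1}^{-b}(1+q_j^{2m-1}X_j^{-1})^{-1}X_i&\text{if }b\leq0.
\end{cases}
\end{equation}

An \emph{elementary move} changes a marked triangulation inside one face, or inside the square formed by two adjacent faces. Any two marked triangulations are joined by such moves \cite{Hat}, and this remains true when self-folded triangles are excluded \cite{Lab}. We use the following result of \cite{GS}; see also \cite{IO}, and \cite{FG2, FG3} for the quantization.

\begin{thm}[Goncharov--Shen]
\label{thm:GS}
An elementary move in a triangle or square $R$ is realized by a sequence of mutations of the seed of $R$ at interior indices, under which the side values on $\partial R$ are unchanged. In the absence of self-folded triangles, the same sequence transforms the seed of $\lambda$ into that of $\lambda'$. The same sequences serve for the Langlands dual adjoint group. The resulting isomorphism $\Phi_{\lambda\lambda'}$, from the fractions of $\T_{\lambda'}^q$ to those of $\T_\lambda^q$, depends only on $\lambda$ and $\lambda'$.
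\end{thm}

The \emph{quantum Teichm\"uller space} $\T_S^q$ is the family of the algebras $\T_\lambda^q$ together with the $\Phi_{\lambda\lambda'}$.

For $\PGL_2$, formula \eqref{eq:Mutation} defines the coordinate changes of \cite{BL, BBL} for all ideal triangulations. With the basis chosen in \S\ref{sect:CheFock}, every diagonal exchange is still a mutation. This is the device of \cite{FST}, and it is checked as follows. In the basis of edges, the exchange of $j$ gives $e_i'=e_i+c_ie_j$, where $c_i$ counts the sides of the square that lie on the edge $i$ and pair negatively with $j$. We have $c_i=\max(0,-b_{ij})$, unless $i$ comes from two adjacent sides. In that case $c_i=1$, $b_{ij}=0$, and $i$ is an inner edge with outer edge $j$ either before or after the exchange; in both situations the modified basis vector is unchanged. Finally, an edge $i$ that remains inner has $e_i\in\ker\omega$, so that $e_i+e_l$ transforms as $e_l$ does.

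An index $i$ is \emph{isolated} if $e_i\in\ker\omega$. This property is invariant under mutation.

\begin{lem}
\label{lem:Isolated}
Under the hypotheses of Theorem~\ref{thm:Main}, no index of $L_\lambda$ is isolated.
\end{lem}

\begin{proof}
We can assume that $\lambda$ has no self-folded triangle. An index $i$ interior to a face pairs non-trivially with $i^+$. If $i$ lies on an edge and the rank is at least $2$, mark an adjacent face so that $i$ is the first interval of a level $s$, and so that the word begins with $s,t,s$. Then $i^+$ is interior to this face, and again $\omega(e_i,e_{i^+})\neq0$. In rank $1$, the diagonal of a square is isolated only if the four sides are glued in adjacent pairs, which gives the three-punctured sphere.
\end{proof}

\subsection{Representations}

Let $\rho\colon\T_\lambda^q\to\End(V)$ be finite-dimensional. As in \cite{BBL}, we say that $\rho\circ\Phi_{\lambda\lambda'}$ \emph{makes sense} if every element of $\Phi_{\lambda\lambda'}(\T_{\lambda'}^q)$ can be written both as $UW^{-1}$ and as $W'^{-1}U'$, with $U,U',W,W'\in\T_\lambda^q$ and with $\rho(W)$, $\rho(W')$ invertible. It is then a representation of $\T_{\lambda'}^q$.

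\begin{defi}
A \emph{representation} of $\T_S^q$ is a family $\rho_\lambda\colon\T_\lambda^q\to\End(V)$, indexed by a non-empty set $\Lambda$ of marked triangulations, with the following property. For $\lambda\in\Lambda$, the composition $\rho_\lambda\circ\Phi_{\lambda\lambda'}$ makes sense if and only if $\lambda'\in\Lambda$, and it then equals $\rho_{\lambda'}$. We say that the representation is \emph{defined on} $\Lambda$. It is \emph{local} if each $\rho_\lambda$ is.
\end{defi}

The representations of \cite{BBL} are those defined on all triangulations.

\subsection{Regularity of the coordinate changes}
\label{subsect:Regular}

In this subsection $L$ is any seed whose indices are all interior, and $\Phi$ is the composition of a sequence of mutations. We keep the notation $F$, $Y_i$, $\TT$, $\T=\T^q(L)$, with primes for the last seed.

Since $X_i^{N_i}$ is central, $b^\natural_{ij}=N_ib_{ij}/N_j$ is an integer. So $F$ is a seed, with basis $N_ie_i$, integers $N_i^2d_i$ and matrix $b^\natural$. Mutating $L$ mutates this basis accordingly. The product of $1+q_j^{m}X_j^{\pm1}$ over $N_j$ consecutive odd integers $m$ is $1+Y_j^{\pm1}$. Raising \eqref{eq:MutationGen} to the power $N_i$, we find that the $Y_i$ transform by the formulas \eqref{eq:MutationGen} for the seed $F$ and $q=1$. This is the quantum Frobenius map of \cite{FG2}. Thus $\Phi$ induces a birational map $\phi\colon\TT\dashrightarrow\TT'$, the classical coordinate change of $F$.

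Similarly, if $X^k$ is central then \eqref{eq:Mutation} gives
\begin{equation}
\label{eq:Central}
\Phi(X^k)=J_k\,X^k,\qquad J_k=\prod_t(1+y_t)^{\omega(k,\epsilon_t)/2d_tN_t}.
\end{equation}
Here $\epsilon_t$ is the basis vector mutated at step $t$, and $y_t$ is the corresponding coordinate, written as a rational function on $\TT$. For $k\in F$, the function $J_k$ is the same as for the seed $F$ at $q=1$.

We say that $\phi$ is \emph{defined at} $x\in\TT$ if all its coordinates are regular and non-zero at $x$. The map $\phi$ preserves $\bigwedge dY_i/Y_i$ up to sign. It is therefore \'etale at such a point and, being birational, is a local isomorphism there. In particular $\phi^{-1}$ is defined at $\phi(x)$. Let $\T_x$ be obtained from $\T$ by inverting the Laurent polynomials in the $Y_i$ that do not vanish at $x$. A representation with weights $x$ extends to $\T_x$.

\begin{thm}
\label{thm:Regular}
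Assume that no index is isolated, and let $\rho$ be a non-zero representation of $\T$ with weights $x$. Then $\rho\circ\Phi$ makes sense if and only if $\phi$ is defined at $x$. In this case $\Phi$ restricts to an isomorphism $\T'_{\phi(x)}\to\T_x$.
\end{thm}

No condition is imposed on the intermediate seeds.

\begin{proof}
Suppose that $\rho\circ\Phi$ makes sense. Write $\Phi(Y_i')^{\pm1}=f/g=UW^{-1}$, where $f,g$ are coprime in $\C[Y^{\pm1}]$ and $\rho(W)$ is invertible. The algebra $\T$ is free over this factorial ring, so the equation $fW=gU$ shows that $g$ divides $W$. Hence $g(x)\neq0$, and $\phi$ is defined at $x$.

Conversely, suppose that $\phi$ is defined at $x$. By symmetry, it suffices to show that $\Phi(\T')\subset\T_x$.

\smallskip\noindent\emph{Step 1: cluster variables.}
Let $\tilde L=L\oplus\bigoplus\Z f_i$, with $\omega(e_i,f_j)=2d_i\delta_{ij}$ and $\omega(f_i,f_j)=0$, and let $\tilde\T=\T^q(\tilde L)$. The vectors $g_i=e_i+\sum_jb_{ij}f_j$ are orthogonal to $L$, and form a basis of $\tilde L$ together with the $f_i$. Extend each mutation to $\tilde L$ by \eqref{eq:Mutation}. To mutate this basis at $j$, write $e_j=e_j^+-e_j^-$, separating its positive and negative coordinates, and replace $f_j$ by $f_j'=e_j^--f_j$. The relations $\omega(e_i,f_j)=2d_i\delta_{ij}$ persist. Consequently, in every seed, the coefficient of $f_l$ in $e_j$ is $-b_{jl}$.

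The mutation at $j$ fixes the $X^{g_i}$ and the $X^{f_i}$ with $i\neq j$, and sends $X^{f_j'}$ to
$$X^{e_j^--f_j}+X^{e_j^+-f_j}.$$
This is the exchange relation of a quantum cluster algebra with frozen variables $X^{g_i}$. When $q$ is an indeterminate, the quantum Laurent phenomenon \cite[Cor.~5.2]{BZ} states that all cluster variables are Laurent polynomials in the initial ones, with coefficients that are Laurent polynomials in $q^{1/2}$. The exchange relations survive specialization, and they determine each new variable because $\tilde\T$ is a domain. So, for the last seed and for our value of $q$,
$$A_i=\Phi(X^{f_i'})\in\tilde\T .$$

The monomial $X^{N_if_i'}$ is central. Formula \eqref{eq:Central} applies in $\tilde\T$ and gives
$$A_i^{N_i}=J_i\,X^{N_if_i'},\qquad J_i=J_{N_if_i'}.$$
The same construction for the seed $F$ at $q=1$ has the basis $N_if_i$, $N_ig_i$. Thus $J_i$ is, up to a monomial, a cluster variable $a_i'$ of the resulting classical cluster algebra. In particular it is a Laurent polynomial on $\TT$.

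\smallskip\noindent\emph{Step 2: the $J_i$ are pairwise coprime.}
This is known (compare \cite{GLS}), and here is a short argument. The classical exchange matrix has full rank. By \cite[Cor.~1.9]{BFZ}, a function that is Laurent in one seed and in all its neighbors is then Laurent in every seed. Suppose that a Laurent polynomial $f$ in the initial variables divides $a_i'$ and $a_j'$, with $i\neq j$. Choose a monomial $M$ such that $Ma_i'/f$ and $Ma_j'/f$ are polynomials in the initial variables. They are then Laurent in every seed. The last seed and each of its neighbors contain $a_i'$ or $a_j'$, so $M/f$ is Laurent in these seeds. It is therefore Laurent in the initial seed, and $f$ is a unit.

\smallskip\noindent\emph{Step 3: conclusion.}
The function $J_k$ is multiplicative in $k$, and equals $1$ for $k=N_ig_i$. Expanding $N_je_j'$ in the last basis, we see that the $j$--th coordinate of $\phi$ is a monomial times $\prod_iJ_i^{-b'^\natural_{ji}}$. Each $J_i$ has a non-zero exponent for some $j$, since no index is isolated. By Step~2 there is no cancellation between these factors. As $\phi$ is defined at $x$, it follows that $J_i(x)\neq0$ for all $i$.

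Hence $A_i^{N_i}$, and therefore $A_i$, is invertible in $\tilde\T_x$. The $X^{f_i'}$, the $X^{g_i}$ and their inverses generate $\tilde\T'$, so $\Phi(\tilde\T')\subset\tilde\T_x$. Finally, $\Phi(\T')$ lies in $\T\otimes_{\C[Y^{\pm1}]}\C(Y)$, whose intersection with $\tilde\T_x$ is $\T_x$.
\end{proof}

\section{Local representations of the quantum Teichm\"uller space}
\label{sect:LocalQTS}

A sequence of elementary moves identifies $L_{\lambda'}$ with $L_\lambda$, preserving $\omega$, $F$ and $Z$.

\begin{lem}
\label{lem:Invariance}
This identification preserves $K$, $K^1$ and the vectors $\kappa(a)$. The number $D$ does not depend on $\lambda$.
\end{lem}

\begin{proof}
Consider one move, in a triangle or a square $R$. Its mutations preserve $F_R$, the span of the interior vectors, and the side values on $\partial R$. They therefore preserve harmonic vectors and, by \eqref{eq:Flux}, their fluxes on $\partial R$. The side value $a+b^*$ and the flux $b^*-a$ determine $a$, so the weights at the vertices of $R$ are preserved as well. This proves the assertion on $\kappa(a)$. It also shows that Lemma~\ref{lem:Lift} holds for every marking of $R$.

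Let $k\in Z$. Its restriction to $R$ is then congruent modulo $F_R$ to a harmonic vector, which has the same vertex weights before and after the move. On either side of the move, the conditions of Lemma~\ref{lem:DescribeK}(2) for the faces in $R$ say the same thing: all these weights are congruent modulo $E$, to each other and to their images under $*$. So $K$ is preserved, and so is $K^1$.

Finally, $[L_T:Z_T]$ depends only on the lattice and its form, and so not on the marking.
\end{proof}

\begin{thm}
\label{thm:Weights}
A local representation $\rho_\lambda$ of $\T_\lambda^q$, with weights $x$, extends to a unique local representation of $\T_S^q$. This extension is defined on exactly those $\lambda'$ for which $\phi_{\lambda\lambda'}$ is defined at $x$. The representation $\rho_{\lambda'}$ has weights $\phi_{\lambda\lambda'}(x)$ and the same central load as $\rho_\lambda$.
\end{thm}

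\begin{proof}
Lemma~\ref{lem:Isolated} allows us to apply Theorem~\ref{thm:Regular}. It determines the set of $\lambda'$, and forces $\rho_{\lambda'}=\rho_\lambda\circ\Phi_{\lambda\lambda'}$. These representations are compatible with each other, because the $\Phi_{\lambda\lambda'}$ are isomorphisms between the localized algebras and the $\phi_{\lambda\lambda'}$ are local isomorphisms.

We check that $\rho_{\lambda'}$ satisfies the criterion of Proposition~\ref{prop:Classify}, using Lemma~\ref{lem:Invariance}. Its dimension is $D$. For $k\notin Z$, the monomial $X^k$ has trace zero in any representation. For $k\in Z$, the function $J_k$ of \eqref{eq:Central} is invertible in $\T_x$, and
\begin{equation}
\label{eq:Transition}
\rho_{\lambda'}(X^k)=J_k(x)\,\rho_\lambda(X^k).
\end{equation}
This is scalar if $k\in K$, and has trace zero otherwise. Lastly, $J_{\kappa(a)}=1$ since $\kappa(a)\in\ker\omega$.
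\end{proof}

It remains to interpret the weights, and the rest of the character of $\K_\lambda$, geometrically.

\section{Enhanced homomorphisms}
\label{sect:Enhanced}

\subsection{Coordinates}

An \emph{enhanced homomorphism} is a pair $(r,\xi)$ as in Theorem~\ref{thm:Main}. We usually denote it by $r$. The enhanced homomorphisms to $\bar G_q$ form an algebraic variety $\mathcal R$. A Borel subgroup has canonical characters indexed by the root lattice $Q_q$. So, if $\gamma_v$ is the peripheral loop of a puncture $v$, the enhancement defines a number $a(r(\gamma_v))$ for every $a\in Q_q$.

We need the geometric half of the construction of \cite{GS}, applied to $\bar G_q$. Open embeddings and holonomies are treated in detail in \cite{IO}; for $\PGL_2$, see also \cite{FG1, BBL}. The direction of the $\gamma_v$ is chosen so that no inverse appears in (3).

\begin{thm}[Goncharov--Shen]
\label{thm:GSGeom}
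\leavevmode
\begin{enumerate}
\item For a triangle or square $R$, the pinned configurations of Borel subgroups form a separated variety $\mathcal P_R$. Each marked triangulation of $R$ gives an open embedding $\Hom(F_R,\C^*)\to\mathcal P_R$. The transition maps are the classical mutation sequences of Theorem~\ref{thm:GS}.
\item If $S$ is cut into triangles and squares, points of the $\mathcal P_R$ glue to an enhanced homomorphism, defined up to conjugation and compatibly with further cutting. For points in the tori of the faces of $\lambda$, it depends only on the induced $x\in\TT_\lambda$. Representatives $r_x$ can be chosen so that $(g,x)\mapsto gr_xg^{-1}$ is an open embedding $\bar G_q\times\TT_\lambda\to\mathcal R$.
\item Each corner $c$ of a face $T$ gives a regular map $g_c$ from $\mathcal P_T$ to a fixed Borel subgroup $B$. The holonomy of a curve is conjugate to a product of constant elements and of the $g_c^{\pm1}$ for the corners that it cuts, with signs according to the direction in which it turns. For $\gamma_v$, it is conjugate to the product of the $g_c$ by a conjugation sending its Borel subgroup to $B$. If $c$ is the apex, the $s$--th simple root of $g_c$ is the product of the coordinates of the intervals of level $s$.
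\end{enumerate}
\end{thm}

We say that $r$ \emph{realizes} $\lambda$, with \emph{coordinates} $x$, if it is conjugate to $r_x$. An enhanced homomorphism to $G_q$ realizes $\lambda$ if its projection to $\bar G_q$ does. For $\PGL_2$, this is the existence of a pleated surface along $\lambda$, as in \cite{BBL}.

Write $x^k=x(k)$, and let $[a]_c$ be the harmonic vector of $T$ with weight $a$ at the corner $c$ and $0$ at the other two. For $a\in Q_q$,
\begin{equation}
\label{eq:Corner}
a(g_c)=x^{[a]_c}.
\end{equation}
At the apex, this is (3) together with Lemma~\ref{lem:Harmonic}. It follows for the other corners by changing the marking, since harmonic monomials and their corner weights are invariant under mutation. Consequently, if $k\in F$ is the harmonic vector with weights $a_v\in Q_q$ at the punctures, then
\begin{equation}
\label{eq:Peripheral}
x^k=\prod_va_v\bigl(r_x(\gamma_v)\bigr).
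\end{equation}

The tori need not form a separated space, so the next statement requires an argument.

\begin{prop}
\label{prop:Realize}
The map $\phi=\phi_{\lambda\lambda'}$ is defined at $x$ if and only if $r_x$ realizes $\lambda'$. Its coordinates for $\lambda'$ are then $\phi(x)$.
\end{prop}

\begin{proof}
Say that $x$ \emph{passes through} a sequence of moves from $\lambda$ to $\lambda'$ if, at each mutation, the coordinate being mutated is different from $-1$. Then $r_x$ realizes $\lambda'$ with coordinates $\phi(x)$. Indeed, at each move the two embeddings into $\mathcal P_R$ agree on a dense set, and so at our point because $\mathcal P_R$ is separated. A general $x$ passes through.

Let $U_0\subset\TT_\lambda$ be the open set where $r_x$ realizes $\lambda'$, and let $U$ be the open set where $\phi$ is defined. By Theorem~\ref{thm:GSGeom}(2), $U_0\subset U$, and there is a regular map $g\colon U_0\to\bar G_q$ such that
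$$r_x=g(x)\,r'_{\phi(x)}\,g(x)^{-1}.$$
If $g$ extends to $U$, so does this identity, and we are done. Otherwise, since $U$ is smooth and $\bar G_q$ is affine, $g$ has a pole along an irreducible hypersurface $\Delta\subset U-U_0$.

Take a small disk $x(z)$ transverse to $\Delta$ at a general point $x(0)$. The Cartan decomposition gives $g(x(z))=g_1(z)z^\eta g_2(z)$, where $g_1,g_2\in\bar G_q(\C[[z]])$ and $\eta$ is a non-zero cocharacter. For each $\gamma\in\pi_1(S)$, the element $g_1^{-1}r_{x(z)}(\gamma)g_1$ is regular at $z=0$, and so is its conjugate by $z^{-\eta}$. Its value at $0$ therefore preserves the filtration of the Lie algebra defined by $\eta$. Thus the image of $r_{x(0)}$ lies in a proper parabolic subgroup $M$.

Let $\chi\neq 0$ be the determinant of the action of $M$ on its nilpotent radical. The product of the $\gamma_v$ is a product of commutators, so $\prod_v\chi(r_{x(0)}(\gamma_v))=1$. The intersection of $M$ with any Borel subgroup contains a maximal torus, and on this intersection $\chi$ agrees with a character of the Borel subgroup that is Weyl conjugate to $\chi$. By \eqref{eq:Peripheral}, we conclude that $x(0)^k=1$ for some non-zero $k\in\ker\omega$. There are finitely many possibilities for $k$, so one of them satisfies $x^k=1$ on all of $\Delta$.

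Now $x^k$ is invariant under every mutation. By Lemma~\ref{lem:Isolated}, the vector being mutated is never proportional to $k$, so its coordinate is not identically $-1$ on any component of $\{x^k=1\}$. By induction, a general point of $\Delta$ passes through the whole sequence. It then lies in $U_0$, a contradiction.
\end{proof}

\subsection{Loads and lifts}

For $a\in P_q$, the element $H_a$ is a monomial in the $Y_i$, up to sign. If $r$ realizes $\lambda$ with coordinates $x$, define its \emph{total peripheral load} by $h_r(a)=H_a(x)$. This does not depend on $\lambda$, since $\Phi_{\lambda\lambda'}$ fixes $H_a$.

The name is justified by the formula
$$h_r(a)=\varepsilon(a)\prod_va\bigl(\hat r(\gamma_v)\bigr),$$
where $\hat r$ is any lift of $r$ to the simply connected group and $\varepsilon(a)$ is a root of unity independent of $r$. Indeed, the product does not depend on the lift, because the $\gamma_v$ add up to zero in homology. By \eqref{eq:Peripheral}, a fixed power of the two sides agrees. Their ratio is therefore constant on each $\TT_\lambda$, and any two of these tori overlap.

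Let $\K^1_\lambda$ be the span of the $X^k$ with $k\in K^1$. Its characters form a principal covering of $\TT_\lambda$. By Lemma~\ref{lem:StructureK}, the group of this covering is
$$\Hom\bigl(H_1(S;C/Q_q),\C^*\bigr)=H^1\bigl(S;Z(G_q)\bigr),$$
where $Z(G_q)$ is the center of $G_q$. The lifts of $r_x$ to $G_q$ form a second principal covering with the same group. No two lifts of $r_x$ are conjugate, since $r_x$ has trivial stabilizer in $\bar G_q$.

\begin{lem}
\label{lem:Lifts}
These two coverings of $\TT_\lambda$ are isomorphic.
\end{lem}

\begin{proof}
We compare their monodromies. Since $F$ is a direct summand of $\bigoplus F_T$, every loop in $\TT_\lambda$ is homotopic to the image of a cocharacter $\eta\colon\bigoplus F_T\to\Z$. Along this loop, the value of a character on $X^k$ is multiplied by $\exp(2\pi\mathrm i\langle\eta,k\rangle)$.

Let $\gamma$ be a closed curve cutting corners $c_j$ with signs $\pm$, and let $a\in C$. Along the loop, a lift of $r_x(\gamma)$ is multiplied by a central element $\zeta$ of $G_q$. The group $B$ retracts onto its maximal torus, so Theorem~\ref{thm:GSGeom}(3) and \eqref{eq:Corner} give
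$$a(\zeta)=\exp\Bigl(2\pi\mathrm i\Bigl\langle\eta,\sum_j\pm[a]_{c_j}\Bigr\rangle\Bigr).$$
Modulo $Q_q$, the vector $[a]_c$ has side values $a$ and $-a$ on the two sides of the corner, and $0$ on the third side. So $\sum\pm[a]_{c_j}$ is congruent, modulo $\bigoplus F_T$, to the element of $K^1$ representing $\gamma\otimes a$, when the dual graph is oriented accordingly. The two monodromies agree.
\end{proof}

We can now combine the algebraic and the geometric descriptions.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Glue the tori $\TT_\lambda$ by the maps $\phi_{\lambda\lambda'}$, wherever these are defined. By Proposition~\ref{prop:Realize}, the points of the resulting space $\mathcal X$ are the conjugacy classes of enhanced homomorphisms to $\bar G_q$ that realize some $\lambda$.

By Theorem~\ref{thm:Weights}, the weights of a local representation of $\T_S^q$ define a point $\bar r\in\mathcal X$, and the representation is defined on exactly the triangulations that $\bar r$ realizes. Fix one of them, $\lambda$, with coordinates $x$. Theorem~\ref{thm:Weights} and Proposition~\ref{prop:Classify} show that the local representations above $\bar r$ correspond bijectively to the characters of $\K_\lambda$ above $x$. By Lemma~\ref{lem:StructureK}, such a character consists of a character of $\K^1_\lambda$ above $x$ and of an arbitrary extension $h$ of $h_{\bar r}$ to $\Theta$. This $h$ is the central load, which does not depend on $\lambda$.

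By Lemma~\ref{lem:Invariance} and \eqref{eq:Transition}, the characters of the $\K^1_\lambda$ glue to a covering of $\mathcal X$. So do the lifts to $G_q$. Choose an isomorphism between the two over one torus $\TT_{\lambda_0}$, by Lemma~\ref{lem:Lifts}. In any other $\TT_\lambda$, the overlap with $\TT_{\lambda_0}$ is the complement of a proper subvariety, so its fundamental group surjects onto that of $\TT_\lambda$. The isomorphism therefore extends uniquely over $\TT_\lambda$, and these extensions agree by density. It converts the character of $\K^1_\lambda$ into a lift $r$ of $\bar r$ to $G_q$.
\end{proof}

The isomorphism of coverings in this proof is chosen once for the surface, among $|H^1(S;Z(G_q))|$ possibilities. When $G_q$ is adjoint there is nothing to choose. This happens, for instance, when $q$ has odd order $N$ prime to the $d_s$ and to $|P/Q|$. In that case $E=NP$ and $G_q\cong G$. The extension $h$ is then an $N$--th root of $h_r(N\varpi)$ for each sum $\varpi$ of the fundamental weights in an orbit of $*$.

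\subsection{The case of rank one}
\label{subsect:RankOne}

Let $G=\PGL_2$, and let $N$ be the order of $q^2$. Then $C=Q_q$ and $\Theta=P$, so that $G_q=G$ and $h$ is a single $N$--th root. Allegretti and Bridgeland \cite[Thm.~1.2]{AB} proved that a non-degenerate framed local system has coordinates for some tagged triangulation. In particular, if $r$ preserves no set of one or two points of the sphere, some enhancement of $r$ realizes an ideal triangulation. This gives the following consequence of Theorem~\ref{thm:Main}.

\begin{cor}
Suppose that $S$ is not the three-punctured sphere. For every root of unity $q$, every homomorphism $\pi_1(S)\to\PGL_2(\C)$ that preserves no set of one or two points of the sphere is associated to a local representation of $\T_S^q$. \qed
\end{cor}

Here is the example announced in the introduction. Let $S$ be the once-punctured torus, and let $r$ factor through a surjection $\Z^2\to\Z/3$, acting by rotations. Enhance it by the three points of a free orbit. An arc of slope $u\in\Z^2$ has distinct endpoints exactly when $u$ has non-zero image in $\Z/3$. So the triangulation with slopes $u$, $v$, $u+v$ is realized exactly when $u$ and $v$ have the same non-zero image. There are infinitely many such triangulations. A diagonal exchange in one of them creates one of the slopes $u-v$, $u+2v$, $2u+v$, all of which have image zero. Thus every diagonal exchange out of a realized triangulation is singular. Nevertheless, by Theorem~\ref{thm:Main}, a local representation of the Chekhov-Fock algebra of one of them, with the coordinates of $r$ as weights, extends to all the others.

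Finally, the exception in Theorem~\ref{thm:Main} is necessary. For $\PGL_2$ and the three-punctured sphere, $\omega$ vanishes and the coordinate changes are monomial. Every local representation is then defined on all four triangulations. However, an edge of weight $-1$ in the triangulation without self-folded faces prevents the homomorphism from realizing the triangulation obtained by exchanging that edge.

\end{document}
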